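# One equation is enough: large time behavior of weakly coupled Hamilton–Jacobi systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known convergence theorems for weakly coupled systems of first-order Hamilton–Jacobi equations on the torus impose a structural condition on every Hamiltonian. We prove that all solutions converge as soon as *one* Hamiltonian is radially nondecreasing. The others need only be continuous and coercive. This settles the eikonal case without a common minimum point, left open by Mitake and Tran. We also show that a convex system converges if one Hamiltonian is strictly convex, or more generally under a non-resonance condition that can hold when none of the single equations is convergent. For convex systems independent of $x$ we give a necessary and sufficient condition. A counterexample shows that one uniformly convex Hamiltonian is not enough if the others are arbitrary.

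## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $I=\{1,\dots,m\}$. We study viscosity solutions of

$$\partial_tu_i+H_i(x,Du_i)+(Cu)_i=0\quad(i\in I),\qquad (Cu)_i:=\sum_{j\ne i}c_{ij}(x)(u_i-u_j).\tag{S}$$

**Standing assumptions.** Each $H_i\in C(\mathbb T^n\times\mathbb R^n)$ is coercive in $p$, uniformly in $x$. The $c_{ij}\ge0$ are continuous. The coupling is irreducible: for every $x$, the directed graph $\{i\to j:c_{ij}(x)>0\}$ is strongly connected. Convexity of $H_i$ always refers to $p$.

There is a unique $c\in\mathbb R$ for which

$$H_i(x,Dv_i)+(Cv)_i=c\quad(i\in I)\tag{E}$$

has a solution. We call (S) **convergent** if, for every continuous initial datum, $u(\cdot,t)+ct$ converges uniformly to a solution of (E) as $t\to\infty$.

### Previous results

The scalar theory goes back to Namah–Roquejoffre [NR], Fathi [F], Barles–Souganidis [BS] and Davini–Siconolfi [DS]. To my knowledge, the best results for systems are the following.

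* **Eikonal type:** $H_i=F_i(x,p)-f_i(x)$, with every $F_i$ convex or star-shaped and $F_i\ge F_i(x,0)=0$. Mitake–Tran [MT1, Theorem 1.1] and Camilli–Ley–Loreti–Nguyen [CLLN] proved convergence when the $f_i\ge0$ have a common zero. The case of no common zero is left open in [MT1, Remark 3.5(ii)]. For convex $F_i$ and constant coupling, Nguyen [Ng, Theorem 1.3] needs only a common minimum point. He notes that even this case is open for $x$-dependent coupling.
* **All $H_i$ strictly convex.** Convergence is due to Mitake–Tran [MT2] and Nguyen [Ng, Theorem 1.2]. Cagnetti–Gomes–Mitake–Tran [CGMT] allow degenerate diffusion when all $H_i$ are smooth and uniformly convex.
* **Nonconvex systems.** Nguyen [Ng, Theorem 1.1] assumes a strict Barles–Souganidis condition on every $H_i$. He also reduces the case of identical Hamiltonians, first treated in [MT1, Theorem 1.3], to the scalar theory.
* **$H_i=H_i(p)$.** Solutions converge to constants if all $H_i$ are uniformly convex [MT1, Theorem 1.2]. For one convex equation, Panov [P] found the exact condition for this.

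For second-order systems, Ley–Nguyen [LN] use a strong maximum principle to allow some of the equations to be degenerate. Here no equation has any diffusion.

### New results

Let $\Lambda(x)$ be the positive probability vector such that $\Lambda(x)\cdot C(x)r=0$ for all $r\in\mathbb R^m$. Put

$$\mathcal E=\Big\{x:\ \sum_i\Lambda_i(x)\min_pH_i(x,p)\ge c\Big\}.$$

This set may be empty. It is only a set on which our hypotheses need not be checked.

**Theorem A.** *Suppose there are one index $k$ and a function $\varphi\in C^1(\mathbb T^n)$ such that*

$$\lambda\mapsto H_k(x,D\varphi(x)+\lambda p)\ \text{ is nondecreasing on }[0,\infty)\quad\text{for all }x\notin\mathcal E,\ p\in\mathbb R^n.$$

*Then (S) is convergent.*

Nothing beyond the standing assumptions is required of the other Hamiltonians. For example, $H_1=|p|-f(x)$ forces convergence whatever $f,H_2,\dots,H_m$ are.

With $\varphi=0$, the hypothesis holds if $H_k(x,\cdot)$ is convex and minimal at $0$. It also follows from assumptions (A4)–(A5) of [MT1] for a single index; the exceptional set in (A4) is contained in $\mathcal E$. So Theorem A contains the eikonal results above for systems of the form (S), and answers both open questions.

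Next we weaken strict convexity and its nonconvex substitutes. We write $\bar D^+$ and $\bar D^-$ for limiting super- and subdifferentials (see §2).

**Theorem B.** *Let $\psi:\mathbb T^n\to\mathbb R^m$ be Lipschitz, $g_i:=c-(C\psi)_i$, $\sigma\in\{1,-1\}$ and $\eta_0>0$. Suppose that the following hold for each $x\notin\mathcal E$.*

*(B1) For all $i\in I$, $p\in\bar D^+\psi_i(x)$, $q\in\mathbb R^n$ and $\theta\in(0,1)$,*
$$H_i(x,(1-\theta)p+\theta q)\le(1-\theta)g_i(x)+\theta H_i(x,q).$$

*(B2) For one index $i=k(x)$, this inequality is strict whenever $0<\sigma(H_i(x,q)-g_i(x))<\eta_0$.*

*Then (S) is convergent.*

For coercive Hamiltonians that are locally Lipschitz in $p$, the hypotheses of [Ng, Theorem 1.1] give (B1) and (B2) with $\psi=0$, $\sigma=1$ and strictness for *every* index. If all $H_i$ are convex, (B1) holds at every point when $\psi$ solves (E).

In the convex case more is true. A **ramp** of $H_i$ at $x$ is a pair $(r,\xi)\in\mathbb R^n\times\mathbb R^n$ such that
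$$H_i(x,r+s\xi)=H_i(x,r)+s\quad\text{for all small }|s|.$$
Call $x$ **resonant** if for every $j\in I$ there are ramps $(r_i,\xi_i)$ of $H_i$ at $x$, one for each $i\in I$, and a vector $b\in\partial_pH_j(x,r_j)$, such that $b\cdot\xi_i=1$ for all $i$.

**Theorem C.** *If all $H_i$ are convex and no point is resonant, then (S) is convergent. In particular, (S) is convergent in the following two cases.*

1. *All $H_i$ are convex, and for each $x$ at least one $H_i(x,\cdot)$ is strictly convex.*
2. *$H_i=a_i(x)|p-P_i(x)|-f_i(x)$ with $a_i>0$, $P_i$, $f_i$ continuous, and there is no point at which all the $a_i$ are equal.*

In case 2, convergence can be caused by the coupling alone. On $\mathbb T^1$, each equation $u_t+a|u_x-1|=0$ has the nonconvergent solution $-at+\delta\sin2\pi(x+at)$ for small $\delta>0$. Yet the equations with $a=1$ and $a=2$, once coupled, form a convergent system.

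**Theorem D.** *Let $H_i$ and $c_{ij}$ be independent of $x$, and suppose that $J=\{j:H_j\text{ is convex}\}$ is nonempty. Let $\mathcal R$ be the set of $(\kappa,a)\in(\mathbb Z^n\setminus\{0\})\times\mathbb R$ such that*
$$H_j(s\kappa)=H_j(0)+as\quad\text{for all }j\in J\text{ and all small }|s|.$$

1. *If $k\in J$ and $b\in\partial H_k(0)$, then for every solution $u$ there is a continuous $V$ such that $u(x,t)+ct-V(x-bt)\to0$ uniformly.*
2. *If $\mathcal R=\emptyset$, then $u+ct$ always converges to a constant vector. If $\mathcal R$ contains no pair with $a\neq0$, then (S) is convergent.*
3. *If $J=I$, both conditions in part 2 are also necessary.*

Thus one strictly convex Hamiltonian suffices in [MT1, Theorem 1.2], with the others arbitrary. This fails when $x$-dependence is allowed.

**Theorem E.** *For $n=m=2$ there is a system (S), with constant coupling and $H_1=|p-Q(x)|^2-f(x)$ for smooth $Q$ and $f$, that has a smooth nonstationary time-periodic solution.*

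So in Theorem A the gradient $D\varphi$ cannot be replaced by an arbitrary smooth vector field. Likewise, the non-strict hypotheses on the other Hamiltonians cannot be dropped from Theorems B and C(1).

**Method and credit.** Comparing a solution at two times, with a linear penalty and a rescaling, comes from [BS]. The propagation of a maximum to all components is used in [CLLN, Ng]. The new point in Theorem A is that a rescaling of size $\varepsilon$ is applied to *one component only*. It gains a term of order $\varepsilon$ in that equation, while the error in the coupling is $o(\varepsilon)$. Lemma 4 is a time-dependent relative of the rigidity on the Aubry set found by Davini–Zavidovique [DZ]. The calibrated curves of §5 come from weak KAM theory [F, DS].

## 2. Preliminaries

We use the following standard facts; see [Ng, Theorem 2.2, Propositions 2.3 and 2.4] and [CLLN].

* Problem (E) has a Lipschitz solution for exactly one $c$.
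* System (S) has a unique solution for each continuous datum. The uniform distance between two solutions is nonincreasing in time.
* For Lipschitz data, $u+ct$ is bounded and Lipschitz on $\mathbb T^n\times[0,\infty)$.

In §§2–5 we replace $H_i$ by $H_i-c$, so that $c=0$. Put $\bar c=\max_{i,x}\sum_{j\neq i}c_{ij}(x)$.

For a Lipschitz function $f$, the set $\bar D^+f(z)$ consists of all limits of $D\chi_\nu(z_\nu)$, where $z_\nu\to z$, $\chi_\nu\in C^1$, and $f-\chi_\nu$ has a local maximum at $z_\nu$. Local minima define $\bar D^-f(z)$. By continuity, the viscosity inequalities hold for the elements of these sets.

**Lemma 1.** *If (S) is not convergent, there is a nonempty set $\Omega$ of solutions on $\mathbb T^n\times\mathbb R$ that is uniformly bounded, uniformly Lipschitz, compact for locally uniform convergence and invariant under time shifts, and such that:*

*(a) no $U\in\Omega$ has all its components nonincreasing in $t$, or all nondecreasing in $t$;*

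*(b) $U(x,\cdot)$ is constant for all $U\in\Omega$ and $x\in\mathcal E$.*

*Proof.* By nonexpansiveness, the data whose solutions converge form a closed set, and any limit solves (E) by stability. Hence some solution $u$ with Lipschitz datum does not converge. The limits of $u(\cdot,t_\nu+\cdot)$ with $t_\nu\to\infty$ form a nonempty compact shift-invariant set of solutions. Let $\Omega$ be a minimal nonempty closed invariant subset of it.

If some $U\in\Omega$ were monotone, its shifts would converge to a stationary $v\in\Omega$. Then $u(\cdot,t_\nu)\to v$ along a sequence, and nonexpansiveness would give $u(\cdot,t)\to v$. This proves (a).

For (b) we follow an argument of [CLLN]. Let $h_i(x)=\min_pH_i(x,p)$, which is continuous. We have $\partial_tU_i+h_i+(CU)_i\le0$ almost everywhere. The time-integrated inequality holds for almost every $x$, hence for every $x$. Fix $x\in\mathcal E$ and put $r(t)=U(x,t)$. Then
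$$r'+Cr+h\le0\ \text{ componentwise},\qquad(\Lambda\cdot r)'\le-\Lambda\cdot h\le0 .$$
So $\Lambda\cdot r$ has a limit at $+\infty$. The set of $U\in\Omega$ for which $\Lambda\cdot U(x,\cdot)$ is constant is therefore nonempty, closed and invariant, and thus equals $\Omega$.

Now $\Lambda\cdot(r'+Cr+h)=\Lambda\cdot h\ge0$, which forces $r'+Cr+h=0$. Hence $z=r'$ is bounded and satisfies $z'=-Cz$ and $\Lambda\cdot z=0$. By irreducibility, $e^{-TC}\to\mathbf 1\Lambda^{\top}$ as $T\to\infty$. Letting $T\to\infty$ in $z(t)=e^{-TC}z(t-T)$ gives $z=0$. ∎

**Lemma 2.** *Let $Z,W$ be continuous functions on a compact metric space, and let $M=\max Z$. If $\omega_\varepsilon$ maximizes $Z-\varepsilon W$, then $M-Z(\omega_\varepsilon)=o(\varepsilon)$ as $\varepsilon\downarrow0$.*

*Proof.* Let $W_0=\min_{\{Z=M\}}W$. Maximality gives
$$0\le M-Z(\omega_\varepsilon)\le\varepsilon\,(W_0-W(\omega_\varepsilon)).$$
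So every cluster point of $\omega_\varepsilon$ lies in $\{Z=M\}$. Hence $\liminf W(\omega_\varepsilon)\ge W_0$, and the claim follows. ∎

The next lemma is the usual doubling of variables.

**Lemma 3.** *Let $f_1,\dots,f_N$ be Lipschitz on $\mathbb R^n\times\mathbb R$, let $F\in C^1(\mathbb R^N)$, and let $\tau_l\in\mathbb R$. Suppose that*
$$F(f_1(y,s_1),\dots,f_N(y,s_N))-\sum_l\tau_ls_l$$
*has a local maximum at $(x,t_1,\dots,t_N)$, and that the corresponding partial derivatives $a_l$ of $F$ are nonzero. Then there are $p_l$ with*
$$\sum_la_lp_l=0,\qquad(p_l,\tau_l/a_l)\in\bar D^{\operatorname{sign}a_l}f_l(x,t_l).$$

*Proof.* On a small closed neighborhood, maximize $F(f_1(y_1,s_1),\dots,f_N(y_N,s_N))-\Pi$, where
$$\Pi=\sum_l\big(\tau_ls_l+\nu|y_l-y_1|^2+|s_l-t_l|^2\big)+|y_1-x|^2 .$$
As $\nu\to\infty$, the maximizers satisfy $(y_l,s_l)\to(x,t_l)$.

Freeze all variables except $(y_l,s_l)$, and invert $F$ locally in its $l$-th argument. This gives a $C^1$ function touching $f_l$, from above if $a_l>0$ and from below if $a_l<0$. Its gradient is $D_{(y_l,s_l)}\Pi/\partial_lF$, which is bounded because $f_l$ is Lipschitz. Finally, $\sum_lD_{y_l}\Pi=2(y_1-x)\to0$ and $\partial_{s_l}\Pi\to\tau_l$. Pass to a subsequence. ∎

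## 3. Proof of Theorem A

Subtracting $\varphi$ from every component, we may assume $\varphi=0$. This changes neither $c$ nor $\mathcal E$. Suppose (S) is not convergent. Take $\Omega$ from Lemma 1, and let $R$ bound $|U_i|$ for all $U\in\Omega$ and $i\in I$.

For $\eta>0$ put $T=2R/\eta$ and $X=\Omega\times\mathbb T^n\times[0,T]$. For $\omega=(U,x,t)\in X$ define
$$Z_i(\omega)=U_i(x,t)-U_i(x,0)-\eta t,\qquad M=\max_i\max_XZ_i .\tag{1}$$
By Lemma 1(a) and shift invariance, we can fix $\eta$ so small that $M>0$. By the choice of $T$ and Lemma 1(b),
$$Z_i(\omega)>0\quad\Longrightarrow\quad0<|t|<T\ \text{ and }\ x\notin\mathcal E.\tag{2}$$

**Step 1: the basic inequality.** Let $0\le\varepsilon<1$. Suppose that $\omega=(U,x,t)$ maximizes $Z_i-\varepsilon U_i(x,t)$ over $X$, and that $Z_i(\omega)>0$. Since $\Omega$ is shift invariant, $(x,t,0)$ is a local maximum of
$$(y,t',s')\mapsto(1-\varepsilon)U_i(y,t')-U_i(y,s')-\eta(t'-s').$$
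Lemma 3 gives $p\in\mathbb R^n$ with
$$\frac{\eta}{1-\varepsilon}+H_i(x,p)+(CU)_i(x,t)\le0\le\eta+H_i(x,(1-\varepsilon)p)+(CU)_i(x,0).$$
Subtracting,
$$\frac{\varepsilon\eta}{1-\varepsilon}+H_i(x,p)-H_i(x,(1-\varepsilon)p)\le\sum_{j\ne i}c_{ij}(x)\big(Z_j(\omega)-Z_i(\omega)\big).\tag{3}$$

**Step 2: the $k$-th component attains $M$.** Choose $i$ and $\omega$ with $Z_i(\omega)=M$. Inequality (3) with $\varepsilon=0$ shows that $Z_j(\omega)=M$ whenever $c_{ij}(x)>0$. Repeating this and using irreducibility, we get $Z_j(\omega)=M$ for all $j$. In particular, $\max_XZ_k=M$.

**Step 3: perturbing the $k$-th component.** Let $\omega_\varepsilon$ maximize $Z_k-\varepsilon U_k(x,t)$ over $X$. By Lemma 2, $M-Z_k(\omega_\varepsilon)=o(\varepsilon)$. So for small $\varepsilon>0$, both (2) and (3) apply with $i=k$. By hypothesis, the difference of Hamiltonians in (3) is nonnegative. Therefore
$$\varepsilon\eta\le\bar c\,\big(M-Z_k(\omega_\varepsilon)\big)=o(\varepsilon),$$
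a contradiction. ∎

## 4. Proof of Theorem B

Suppose (S) is not convergent, and take $\Omega$ and $R$ as above. Let $\eta$ have sign $-\sigma$, and put $T=2R/|\eta|$. Define $Z_i$ and $M$ by (1) on
$$X=\Omega\times\mathbb T^n\times\{t:\ |t|\le T,\ \eta t\ge0\}.$$
By Lemma 1(a), we can fix $|\eta|<\eta_0/2$ so small that $M>0$. Implication (2) still holds.

For $U\in\Omega$ write $w=U-\psi$. Let $\Phi(r)=r+\varepsilon e^{-r}$. We fix $\varepsilon>0$ so small that $\varepsilon e^{-r}<\min\{1/2,M\}$ for every value $r$ taken by any $w_i$. Then $\Phi$ is strictly convex, and $1/2<\Phi'<1$ at these values. Put
$$Y_i(\omega)=\Phi(w_i(x,t))-w_i(x,0)-\eta t,\qquad M'=\max_i\max_XY_i .$$
Since $Z_i<Y_i<Z_i+M$, the equality $Y_i(\omega)=M'$ implies $Z_i(\omega)>0$.

At any $\omega\in X$, with $\theta=\Phi'(w_i(x,t))$, we have the identity
$$\theta(Cw)_i(x,t)-(Cw)_i(x,0)=\sum_{j\ne i}c_{ij}(x)\big(B_{ij}+Y_i(\omega)-Y_j(\omega)\big).\tag{4}$$
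Here $B_{ij}=\Phi(w_j)-\Phi(w_i)-\Phi'(w_i)(w_j-w_i)$, evaluated at $(x,t)$. We have $B_{ij}\ge0$, with equality only if $w_j(x,t)=w_i(x,t)$.

**Lemma 4.** *Assume (B1), and let $\omega=(U,x,t)$ satisfy $Y_i(\omega)=M'$ for some $i$. Then this equality holds for all $i$, and each of $w_i(x,t)$ and $w_i(x,0)$ is independent of $i$.*

*Moreover, let $\theta=\Phi'(w_i(x,t))$. For every $i$ there are $p\in\bar D^+\psi_i(x)$ and $q\in\mathbb R^n$ that give equality in (B1) and satisfy $H_i(x,q)-g_i(x)=-\eta/\theta$.*

*Proof.* Let $Y_i(\omega)=M'$. By (2) and shift invariance, $x\notin\mathcal E$ and $(x,t,0)$ is a local maximum of
$$\psi_i(y)+\Phi\big(U_i(y,t')-\psi_i(y)\big)-U_i(y,s')-\eta(t'-s').\tag{5}$$
Lemma 3 gives $p$, $q$ and $r=(1-\theta)p+\theta q$ such that
$$p\in\bar D^+\psi_i(x),\qquad(q,\eta/\theta)\in\bar D^+U_i(x,t),\qquad(r,\eta)\in\bar D^-U_i(x,0).$$
Note that $(CU)_i=(Cw)_i-g_i$. By the subsolution inequality and (B1), the numbers
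$$\alpha=g_i(x)-\frac\eta\theta-H_i(x,q)-(Cw)_i(x,t),\qquad\beta=(1-\theta)g_i(x)+\theta H_i(x,q)-H_i(x,r)$$
are nonnegative. The supersolution inequality is
$$\eta+H_i(x,r)-g_i(x)+(Cw)_i(x,0)\ge0.$$
By (4), it can be rewritten as
$$\theta\alpha+\beta+\sum_{j\neq i}c_{ij}(x)\big(B_{ij}+M'-Y_j(\omega)\big)\le0 .$$
Every term is nonnegative, so every term vanishes. In particular, $Y_j(\omega)=M'$ and $w_j(x,t)=w_i(x,t)$ whenever $c_{ij}(x)>0$.

By irreducibility, the argument applies to every index. Thus $w_i(x,t)$ is independent of $i$, and then so is $w_i(x,0)$. Hence $Cw=0$ at both points, and $\alpha=\beta=0$ is the last assertion. ∎

Apply the last assertion with $i=k(x)$. Since $0<\sigma(-\eta/\theta)<\eta_0$, it contradicts (B2). This proves Theorem B. ∎

## 5. Proof of Theorem C

Suppose (S) is not convergent. Use the construction of §4 with $\eta>0$ and with $\psi=v$, a Lipschitz solution of (E). By convexity, (B1) holds. Fix a maximizer $(U,x,t)$ as in Lemma 4. We show that $x$ is resonant. Fix $j\in I$.

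Let $\rho$ exceed the Lipschitz constants of $v$ and of the elements of $\Omega$. Adding $(|p|-\rho)_+^2$ to each $H_i$ affects neither these solutions nor the ramps and subdifferentials at slopes $|r|<\rho$. So we may assume that $H_j$ is superlinear. Its Legendre transform $L_j$ is then continuous and superlinear.

We use the classical Lax–Oleinik formula in the following form. Let $f$ be continuous, and let $V$ be a Lipschitz solution of the scalar equation $\partial_sV+H_j(y,DV)=f(y,s)$ on $\mathbb T^n\times\mathbb R$. Along any Lipschitz curve $\gamma$, the *defect*
$$L_j(\gamma,\dot\gamma)+f(\gamma,s)-\frac d{ds}V(\gamma(s),s)$$
is nonnegative almost everywhere. For each $x$, it vanishes almost everywhere along some Lipschitz curve $\gamma:[-1,0]\to\mathbb T^n$ with $\gamma(0)=x$. (See [BCD, Chapter III], with time as an additional state variable. A minimizer exists by Tonelli's theorem. Its speed is bounded because $V$ is Lipschitz and $L_j$ is superlinear.)

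**Step 1: the maximum persists along a characteristic.** Take such a curve $\gamma$ for $V=U_j$ and $f=-(CU)_j$. Let $\alpha(s)\ge0$ and $\beta(s)\ge0$ be the defects along $\gamma$ of $U_j(\cdot,t+\cdot)$ and of $v_j$, each for its own scalar equation. Then
$$\begin{aligned}\tfrac d{ds}w_j(\gamma(s),t+s)&=-(Cw)_j(\gamma(s),t+s)-\alpha+\beta,\\ \tfrac d{ds}w_j(\gamma(s),s)&=-(Cw)_j(\gamma(s),s)+\beta.\end{aligned}\tag{6}$$
Let $\omega_s=(U(\cdot,s+\cdot),\gamma(s),t)\in X$ and $z(s)=M'-Y_j(\omega_s)\ge0$. With $\theta=\Phi'(w_j(\gamma(s),t+s))$, formulas (4) and (6) give
$$z'\ge-\bar c\,z+\theta\alpha+(1-\theta)\beta .$$
So $e^{\bar cs}z(s)$ is nonnegative and nondecreasing on $[-1,0]$, and it vanishes at $0$. Hence $z=0$, and $\alpha=\beta=0$ almost everywhere.

Lemma 4 now applies to every $\omega_s$. It shows that the components of $w$ coincide at $(\gamma(s),t+s)$, and also at $(\gamma(s),s)$. So $Cw=0$ at these points. By (6), for every $i$,
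$$w_i(\gamma(s),t+s)\ \text{ and }\ w_i(\gamma(s),s)\ \text{ are independent of }s.\tag{7}$$
In particular, $\theta$ is constant.

**Step 2: blow-up.** Choose $s_0\in(-1,0)$ at which $\gamma$ and all $v_i\circ\gamma$ are differentiable and $\beta(s_0)=0$. Almost every point qualifies. Put $y_0=\gamma(s_0)$ and $b=\dot\gamma(s_0)$. Fix $i$, and put $d_i=(v_i\circ\gamma)'(s_0)$.

Apply the rescaling $f\mapsto h^{-1}\big(f(z_0+h\,\cdot)-f(z_0)\big)$ to $U_i$ at $(y_0,t+s_0)$, to $v_i$ at $y_0$, and to $U_i$ at $(y_0,s_0)$. Along a common sequence $h\downarrow0$ we obtain Lipschitz limits $F_1,F_2,F_3$, respectively, with $F_2$ independent of time. By stability and Step 1, all three solve
$$\partial_\tau F+H_i(y_0,DF)=g_i(y_0)\quad\text{in }\mathbb R^n\times\mathbb R.\tag{8}$$
By (7), $F_l(\lambda b,\lambda)=\lambda d_i$ for all $\lambda\in\mathbb R$. Since (5) has a local maximum at $(y_0,t+s_0,s_0)$,
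$$\theta F_1(y,\tau)+(1-\theta)F_2(y)-F_3(y,\tau')-\eta(\tau-\tau')\le0\quad\text{for all }y,\tau,\tau'.\tag{9}$$

Define
$$\tilde F_l(y,\tau)=\inf_{\lambda\in\mathbb R}\big[F_l(y+\lambda b,\tau+\lambda)-\lambda d_i\big].$$
These functions are finite and Lipschitz, and they vanish at the origin. They still satisfy (9), and
$$\tilde F_l(y+\lambda b,\tau+\lambda)=\tilde F_l(y,\tau)+\lambda d_i.\tag{10}$$
They also solve (8), by a well-known property of convex equations (cf. [BJ]). Indeed, each is a locally uniform limit of finite minima of Lipschitz solutions. Such a minimum is a supersolution and an almost everywhere subsolution, hence a viscosity subsolution by convexity.

**Step 3: the ramps.** Apply Lemma 3 to (9) for the $\tilde F_l$ at the origin. We obtain $p_i$, $q_i$ and $r_i=(1-\theta)p_i+\theta q_i$ with
$$H_i(y_0,p_i)\le g_i(y_0),\qquad H_i(y_0,q_i)\le g_i(y_0)-\frac\eta\theta,\qquad H_i(y_0,r_i)\ge g_i(y_0)-\eta .$$
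By convexity, all three are equalities, and $H_i(y_0,\cdot)$ is affine on $[p_i,q_i]$. By (10),
$$p_i\cdot b=q_i\cdot b+\eta/\theta=r_i\cdot b+\eta=d_i .$$
Put $\xi_i=\theta(p_i-q_i)/\eta$. Then $(r_i,\xi_i)$ is a ramp of $H_i$ at $y_0$, and $b\cdot\xi_i=1$.

For $i=j$, the equality $\beta(s_0)=0$ says that $d_j=L_j(y_0,b)+g_j(y_0)$. Thus $r_j\cdot b=L_j(y_0,b)+H_j(y_0,r_j)$, which means that $b\in\partial_pH_j(y_0,r_j)$.

Finally, let $s_0\to0$. The vectors $p_i,q_i$ stay in a compact subset of $\{|p|<\rho\}$, the vector $b$ stays bounded, and $\theta,\eta$ are fixed. So the equalities for $H_i$, the relations $b\cdot\xi_i=1$ and the subdifferential inclusion pass to the limit along a subsequence, and they hold at $x$. Since $j$ was arbitrary, $x$ is resonant. This proves the main assertion.

**The two special cases.** A strictly convex function has no ramp, which gives case 1. In case 2, every ramp of $H_i$ at $x$ has $|\xi_i|=1/a_i(x)$, and every subgradient of $H_j(x,\cdot)$ has $|b|\le a_j(x)$. Choosing $i,j$ with $a_j(x)<a_i(x)$ gives $b\cdot\xi_i<1$, so $x$ is not resonant. ∎

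## 6. Proof of Theorem D

The range of $C$ is $\Lambda^\perp$. Hence there is a constant vector $v^0$ with $H_i(0)+(Cv^0)_i=c$ for all $i$, where $c=\sum_i\Lambda_iH_i(0)$. By nonexpansiveness, it suffices to prove parts 1 and 2 for Lipschitz data. Let $\rho$ exceed the Lipschitz constant of $u$.

**Part 1.** The function $u(x+bt,t)$ solves (S) with the coercive Hamiltonians
$$G_i(p)=H_i(p)-b\cdot p+(|p|-\rho)_+^2 .$$
The ergodic constant is still $c$, because $v^0$ still solves (E). The function $G_k$ is convex and minimal at $0$. By Theorem A, $u(x+bt,t)+ct$ converges to a Lipschitz solution $V$ of $G_i(DV_i)+(CV)_i=c$.

**Part 2.** Define the periodic Lipschitz function
$$d(y)=\max_{i,x}\,[V_i(x+y)-V_i(x)],$$
so that $d(0)=0$. We claim that
$$G_j(Dd)\le G_j(0)\quad\text{almost everywhere, for every }j\in J.\tag{11}$$

Let $d$ be differentiable at $y_0$. Choose $\chi\in C^1(\mathbb T^n)$ such that $d-\chi$ attains its maximum $M$ only at $y_0$. Put
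$$Z_i(x,x')=V_i(x)-V_i(x')-\chi(x-x'),$$
so that $\max_i\max Z_i=M$. At a maximizer of $Z_i-\varepsilon V_i(x)$, with $p=D\chi(x-x')$, the two viscosity inequalities give
$$G_i\Big(\frac p{1-\varepsilon}\Big)-G_i(p)\le\sum_{l\ne i}c_{il}(Z_l-Z_i).$$
As in §3, the case $\varepsilon=0$ shows that $\max Z_i=M$ for every $i$. For $i=j\in J$, convexity and Lemma 2 then give
$$\frac{\varepsilon}{1-\varepsilon}\big(G_j(p)-G_j(0)\big)\le G_j\Big(\frac p{1-\varepsilon}\Big)-G_j(p)\le\bar c\,(M-Z_j)=o(\varepsilon).$$
As $\varepsilon\to0$ we have $x-x'\to y_0$, so $p\to Dd(y_0)$. This proves (11).

Suppose that the Fourier coefficient $\hat d(\kappa)$ is nonzero for some $\kappa\ne0$. The convolution of $d$ with the probability density $1+\cos(2\pi\kappa\cdot y)$ has the form
$$\hat d(0)+|\hat d(\kappa)|\cos(2\pi\kappa\cdot y+\vartheta).$$
By (11) and Jensen's inequality, $G_j(s\kappa)\le G_j(0)$ for $|s|\le2\pi|\hat d(\kappa)|$ and $j\in J$. Convexity forces equality. Therefore $(\kappa,b\cdot\kappa)\in\mathcal R$.

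If $\mathcal R=\emptyset$, it follows that $d\equiv0$, so $V$ is constant. If every pair in $\mathcal R$ has $a=0$, it follows that $d(sb)=d(0)=0$ for all $s$. Then $V_i(x+sb)\le V_i(x)$ for all $i$, $x$ and $s\in\mathbb R$. Hence $V(x-bt)=V(x)$, and $u+ct\to V$.

**Part 3.** Let $J=I$ and $(\kappa,a)\in\mathcal R$. For small $\delta>0$,
$$u_i=v_i^0-ct+\delta\sin2\pi(\kappa\cdot x-at)$$
solves (S). The function $u+ct$ does not tend to a constant, and it has no limit if $a\ne0$. ∎

## 7. Proof of Theorem E

We work on $(\mathbb R/2\pi\mathbb Z)^2$ with coordinates $(x,y)$. The rescaling $u\mapsto u(2\pi\,\cdot)/2\pi$ in space and time gives the statement on $\mathbb T^2$. We construct a travelling wave with profiles $V$ and $W$.

For a smooth function $F$ on the torus, put
$$\mathcal DF(\mu,\delta,y)=\frac{DF(\mu+\delta,y)-DF(\mu-\delta,y)}{2\sin\delta}.$$
The numerator vanishes for $\delta\in\pi\mathbb Z$, so $\mathcal DF$ extends to a smooth map from the three-dimensional torus to $\mathbb R^2$. Take
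$$V(x,y)=(6+\cos y)\sin x+\tfrac12\sin y\sin2x .$$
A direct computation gives
$$\mathcal DV=\big(-A\sin\mu,\ \ \cos y\cos2\mu\cos\delta-\sin y\cos\mu\big),$$
where $A=6+\cos y+4\sin y\cos\mu\cos\delta\ge1$. The zero set of $\mathcal DV$ is
$$\Gamma=\{\sin\mu=0,\ \cos y\ne0,\ \tan y=\cos\mu\cos\delta\}.$$
On $\Gamma$, the Jacobian of $\mathcal DV$ with respect to $(\mu,y)$ is diagonal, with nonzero entries $-A\cos\mu$ and $-\cos\mu/\cos y$. So $\Gamma$ is locally a graph over $\delta$. By compactness, there is $c_0>0$ with
$$|\mathcal DV|\ge c_0\operatorname{dist}(\cdot,\Gamma).\tag{12}$$

Choose a smooth periodic function $\tau(y)$ that equals $\tan y$ wherever $|\tan y|\le1$. Put
$$P(y)=\big((6+\cos y)\tau(y)+(2\tau(y)^2-1)\sin y,\ 0\big),\qquad N=|DV-P|^2 .$$
On $\Gamma$ we have $\cos(\mu\pm\delta)=\tan y$, and hence $DV(\mu\pm\delta,y)=P(y)$. So both $N$ and $DN$ vanish at $(\mu\pm\delta,y)$. It follows that $\mathcal DN=0$ on $\Gamma\cap\{\sin\delta\ne0\}$, and by density on all of $\Gamma$. Thus $|\mathcal DN|\le C_0\operatorname{dist}(\cdot,\Gamma)$ for some $C_0>0$.

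Fix $K>C_0/c_0$ and set $W=V+N/K$. By (12), $\mathcal DW$ vanishes only on $\Gamma$. Suppose $DW(x,y)=DW(x',y)$ with $x\not\equiv x'\pmod{2\pi}$. Write $x=\mu+\delta$ and $x'=\mu-\delta$, so that $\sin\delta\neq0$. Then $(\mu,\delta,y)\in\Gamma$, and therefore $N(x,y)=N(x',y)=0$.

So $N$ is constant on the fibers of the map $(x,y)\mapsto(y,DW(x,y))$. By compactness, this is a quotient map onto its closed image. By Tietze's theorem, there is a bounded continuous function $G(y,p)$ with
$$G(y,DW(x,y))=N(x,y).$$

With $\rho=\max|DW|$, define
$$H_1=p_1+|p-P(y)|^2,\qquad H_2=p_1-G(y,p)+(|p|-\rho)_+^2,\qquad c_{12}=c_{21}=K .$$
Both Hamiltonians are continuous and coercive. Completing the square shows that $H_1$ has the required form. For $u_1=V(x-t,y)$ and $u_2=W(x-t,y)$, the two equations reduce to
$$N+K(V-W)=0,\qquad-N+K(W-V)=0,$$
and both hold by the definition of $W$. This solution is smooth, time-periodic and nonstationary. It is bounded, so $c=0$ and the system is not convergent. ∎

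## References

Theorem numbers refer to the arXiv versions.

[BCD] M. Bardi, I. Capuzzo-Dolcetta, *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations*, Birkhäuser, 1997.

[BJ] E. N. Barron, R. Jensen, Semicontinuous viscosity solutions for Hamilton–Jacobi equations with convex Hamiltonians, *Comm. PDE* 15 (1990).

[BS] G. Barles, P. E. Souganidis, On the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 31 (2000).

[CGMT] F. Cagnetti, D. Gomes, H. Mitake, H. V. Tran, A new method for large time behavior of degenerate viscous Hamilton–Jacobi equations with convex Hamiltonians, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015), 183–200.

[CLLN] F. Camilli, O. Ley, P. Loreti, V. D. Nguyen, Large time behavior of weakly coupled systems of first-order Hamilton–Jacobi equations, *NoDEA* 19 (2012); arXiv:1104.5658.

[DS] A. Davini, A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 38 (2006).

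[DZ] A. Davini, M. Zavidovique, Aubry sets for weakly coupled systems of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 46 (2014); arXiv:1211.1245.

[F] A. Fathi, Sur la convergence du semi-groupe de Lax–Oleinik, *C. R. Acad. Sci. Paris* 327 (1998).

[LN] O. Ley, V. D. Nguyen, Gradient bounds for nonlinear degenerate parabolic equations and application to large time behavior of systems, arXiv:1407.3116.

[MT1] H. Mitake, H. V. Tran, Remarks on the large time behavior of viscosity solutions of quasi-monotone weakly coupled systems of Hamilton–Jacobi equations, *Asymptot. Anal.* 77 (2012), 43–70; arXiv:1104.4534.

[MT2] H. Mitake, H. V. Tran, A dynamical approach to the large-time behavior of solutions to weakly coupled systems of Hamilton–Jacobi equations, *J. Math. Pures Appl.* 101 (2014); arXiv:1208.6212.

[Ng] V. D. Nguyen, Some results on the large time behavior of weakly coupled systems of first-order Hamilton–Jacobi equations, *J. Evol. Equ.* 14 (2014); arXiv:1209.5929.

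[NR] G. Namah, J.-M. Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton–Jacobi equations, *Comm. PDE* 24 (1999).

[P] E. Yu. Panov, On decay of almost periodic viscosity solutions to Hamilton–Jacobi equations, arXiv:1711.03853.
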